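\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ep}{ep}
\renewcommand{\emptyset}{\varnothing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
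\numberwithin{equation}{section}

\title{Distinction of the Steinberg representation and the dual group of a spherical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a split reductive group over a $p$-adic field and let $H$ be a split spherical subgroup. We prove that the Steinberg representation, twisted by a canonical quadratic character, occurs discretely in $L^2(H\backslash G)$ if and only if the Steinberg parameter factors through the dual group of $H\backslash G$. For reductive $H$ this is also the criterion for distinction. This extends a theorem of Shtotland from symmetric spaces with $p$ odd to all spherical varieties and all $p$. We also compute the multiplicity of every unitary twist of the Steinberg representation, whether or not $H$ is split. When no spherical root is twice a simple root, the multiplicity counts the lifts of the parameter that satisfy explicit sign conditions.
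\end{abstract}

\section{Introduction}

A representation of a $p$-adic group $G$ is distinguished by a subgroup $H$ if it carries a non-zero $H$-invariant linear form. For $G$ split and $H$ spherical, Sakellaridis and Venkatesh \cite{SV} predict that the spectrum of $H\backslash G$ is governed by a dual group $G_X^\vee$. Shtotland \cite[Theorem 1.7]{Sh} confirmed this for the Steinberg representation $\St$ when $H$ is a split symmetric subgroup, $p$ is odd, and the involution is defined over the ring of integers. He showed that a certain quadratic twist $\St_{\chi_0}$ is distinguished exactly when the parameter of $\St$ factors through $G_X^\vee$. He also raised the problem of extending his results to spherical varieties \cite[Remark 5.3]{Sh}.

We prove this extension, for every $p$. The subgroup need not be reductive or connected, the variety need not be wavefront, and spherical roots of type $N$ are allowed.

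In this generality the factorization of the parameter is not the only obstruction for an arbitrary twist. For the diagonal $PGL_2$ in $PGL_2^3$ we have $G_X^\vee=G^\vee$, and yet $\St$ is not distinguished \cite{P1}. We compute the multiplicity of every unitary twist, and we show that for split $H$ the twist by $\chi_0$ removes all further obstructions.

\subsection{Main results}

Let $F$ be a finite extension of $\Q_p$, with valuation $\val$, uniformizer $\varpi$ and residue field of size $q$. Algebraic groups and varieties are written in bold, and their $F$-points in ordinary type. Let $\bG$ be a split connected reductive group with center $\mathbf Z$, Borel subgroup $\mathbf B=\bT\mathbf U$, simple roots $\Delta$ and sum of positive roots $2\rho$. Let $\bH\subset\bG$ be a spherical subgroup defined over $F$, and put $\bX=\bH\backslash\bG$. We call $\bH$ \emph{split} if it has a maximal torus that is split over $F$.

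All characters are assumed to be smooth and trivial on unipotent elements. The second condition is automatic for restrictions of characters of $G$. We write $\St_\chi=\St\otimes\chi$. The quadratic character $\chi_0$ of $G$ used in \cite{Sh} is determined by
$$\chi_0(t)=(-1)^{\val(t^{2\rho})},\qquad t\in T.$$

\begin{defn}
Let $\delta_H(h)=|\det(\mathrm{Ad}(h)|\,\mathrm{Lie}\,\bH)|$, and let $\chi$ be a unitary character of $H$. A form $\lambda\in\Hom_H(\St_\chi,\delta_H^{1/2})$ is \emph{square integrable} if the density $|\lambda(gv)|^2$ is integrable on $ZH\backslash G$ for every $v\in\St$. We denote by $m(H,\chi)$ the dimension of the space of these forms.
\end{defn}

If $\chi$ is a character of $G$, then $m(H,\chi)$ is the multiplicity of $\St_\chi$ in the discrete spectrum, modulo the center, of $L^2(H\backslash G)$.

\begin{defn}
We call $\bX$ \emph{principal} if for every $\alpha\in\Delta$ there is a spherical root proportional either to $\alpha$, or to $\alpha+\alpha'$ with $\alpha'\in\Delta$ orthogonal to $\alpha$.
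\end{defn}

Let $\iota:G_X^\vee\to G^\vee$ be the dual group of $\bX$, as constructed in \cite{KS}. A \emph{lift} of a Langlands parameter $\phi$ is a parameter $\phi'$ with values in $G_X^\vee$ such that $\iota\circ\phi'$ is conjugate to $\phi$. We say that $\phi$ factors through $G_X^\vee$ if it has a lift. Let $\phi_{\St}$ be the parameter of $\St$.

\begin{theorem}\label{main}
Assume that $\bH$ is split. The following are equivalent.
\begin{enumerate}
\item $m(H,\chi_0)\neq0$.
\item $\phi_{\St}$ factors through $G_X^\vee$.
\item $\bX$ is principal.
\end{enumerate}
If $\bH^\circ$ is reductive, they are also equivalent to $\Hom_H(\St_{\chi_0},\C)\neq0$.
\end{theorem}

\begin{Remark}
Neither hypothesis on $\bH$ can be dropped. If $\bH$ is the unramified non-split torus of $PGL_2$, then $\bX$ is principal but $m(H,\chi_0)=0$, by Theorem \ref{lifts} below. If $\bH=\mathbf U$, then $\St_{\chi_0}$ is distinguished although $G_X^\vee$ is a torus.
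\end{Remark}

Next we give the multiplicity for an arbitrary $\bH$. For $J\subset\Delta$ let $P_J$ be the standard parabolic subgroup, with $P_\emptyset=B$. Let $\Omega_J\subset\cP_J=G/P_J$ be the set of $F$-points of the open $\bH$-orbit. It is a finite union of $H$-orbits. For $y\in\Omega_J$, let $E_y$ be the complexification of the group of $F$-rational characters of $\bH_y^\circ$ that are trivial on $\bH_y^\circ\cap\mathbf Z$. For a character $\chi$ of $H$ put
$$\ep(y,\chi)=\sum_k(-1)^k\dim\big(\wedge^kE_y\otimes\chi\big)^{H_y}.$$

\begin{theorem}\label{formula}
Let $\bH$ be any spherical subgroup and let $\chi$ be a unitary character of $H$.
\begin{enumerate}
\item If $\bX$ is not principal, then $m(H,\chi)=0$. If moreover $\bH^\circ$ is reductive, then $\Hom_H(\St_\chi,\C)=0$.
\item If $\bX$ is principal, then every element of $\Hom_H(\St_\chi,\delta_H^{1/2})$ is square integrable, and
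$$m(H,\chi)=\sum_{J\subset\Delta}(-1)^{|J|}\sum_{y\in H\backslash\Omega_J}\ep(y,\chi).$$
\end{enumerate}
\end{theorem}

Finally we evaluate this sum on the dual side. Let $\mathbf A$ be the split torus whose character group is the weight lattice of $\bX$. Each color $D$ of $\bX$ defines a cocharacter $\check v_D$ of $\mathbf A$. A simple root that is also a spherical root moves exactly two colors. Let $\Gamma$ be the graph whose edges are these roots and whose vertices are the colors they move. Under the hypothesis of the next theorem, a lift of the parameter of $\St_\chi$ determines a character $\eta$ of $A$ (Proposition \ref{dual lifts}). We put $\eta_D=\eta\circ\check v_D$.

\begin{theorem}\label{lifts}
Assume that no spherical root of $\bX$ is twice a simple root. Let $\chi$ be a unitary character of $G$. Then $\sum_{x\in X/G}m(G_x,\chi)$ is the number of $G_X^\vee$-conjugacy classes of lifts of the parameter of $\St_\chi$ that satisfy the following conditions at every vertex $D$ of $\Gamma$.
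\begin{enumerate}
\item If the connected component of $D$ contains a cycle and has an odd number of vertices, then $\eta_D\neq1$.
\item If $D$ is not defined over $F$, then $\eta_D$ is non-trivial on the norms from the field of definition of $D$.
\end{enumerate}
\end{theorem}

\begin{Remark}
These formulas agree with several known results.
\begin{enumerate}
\item For $PGL_2\subset PGL_2^3$ the graph is a triangle. Condition 1 says that the product of the three twisting characters is non-trivial, as in \cite{P1}. For a non-split torus of $PGL_2$, condition 2 is the criterion of \cite{Tu}.
\item Let $m_n$ be the sum of $m(O(V),1)$, for $G=GL_n(F)$, over the quadratic spaces $V$ of dimension $n$. The open orbits are indexed by tuples of quadratic spaces, and each has $\ep=1$. With $Q=|F^\times/F^{\times2}|$, Theorem \ref{formula} gives
$$\sum_{n\geq0}m_nt^n=\frac{1+t}{(1-t)(1-(Q-2)t+t^2)}.$$
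For odd $p$ this is the value $m_n=(n+1)^2$ found in \cite{WZ}.
\end{enumerate}
\end{Remark}

\subsection{Methods of proof}

The proof in \cite{Sh} studies Iwahori orbits by means of the involution. We use the open orbits on the flag varieties instead. We realize $\St$ in measures on $G/B$, and consider the $H$-submodule $\St^\circ$ of measures supported in the open orbit. A version of the Solomon--Tits theorem resolves $\St^\circ$ by measures on the sets $\Omega_J$. This computes the equivariant forms on $\St^\circ$. When $\bX$ is not principal, the terms cancel in pairs.

We then compare $\St^\circ$ with $\St$. The spectral gap of $L^2(H\backslash G)$ shows that a square integrable form is determined by its restriction to $\St^\circ$. When $\bX$ is principal, the wavefront lemma shows that the restriction map is also onto.

For the non-vanishing in Theorem \ref{main}, we express the multiplicity as the dimension of a quotient of a space of functions on the open Borel orbits. We then exhibit a function that is non-zero in this quotient.

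\subsection{Related works}

The closest work is \cite{Sh}. Wang and Zou \cite{WZ} bound the multiplicity of $\St$ for symmetric pairs with $p$ odd, and compute it under further assumptions. For Galois pairs see \cite{BC,BP}. These three papers allow non-split $G$, which we do not treat. We also do not treat fields of positive characteristic. Boisseau \cite{Bo} has recently given a dual criterion for the distinction of unramified representations of Arthur type, and proved it for unramified symmetric varieties.

Several of our tools come from elsewhere. Euler characteristics were brought into distinction problems by Prasad \cite{P2}. The description of functions on the open Borel orbits by characters of $A$ is due to Sakellaridis \cite{Sa}. Proposition \ref{wavefront} is a case of the Cartan decomposition and the wavefront lemma of \cite[\S5.3]{SV}. Proposition \ref{reductive} produces invariant forms by integrating matrix coefficients, as in \cite[\S6.4]{SV} and \cite{Zh}. Its proof adapts the support projections of Meyer and Solleveld \cite{MS}.

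\subsection{Structure of the paper}

Section \ref{s2} collects the facts that we quote.

Section \ref{s3} relates forms on $\St^\circ$ to the open orbits.

Section \ref{s4} proves the first part of Theorem \ref{formula}, and Section \ref{s5} the second.

Section \ref{s6} evaluates the multiplicity in terms of $\Gamma$.

Section \ref{s7} proves the non-vanishing for $\chi_0$.

Section \ref{s8} passes to the dual group and completes the proofs of Theorems \ref{main} and \ref{lifts}.

\section{The Steinberg representation and spherical varieties}\label{s2}

\subsection{The Steinberg representation}

Put $\B=\cP_\emptyset$ and $\Omega=\Omega_\emptyset$. When we speak of divisors, the symbols $\B$, $\cP_J$ and $\Omega_J$ stand for the underlying varieties over $\bar F$. For $y\in\cP_J$ let $\B_y\subset\B$ be the fiber over $y$. Let $\M(\cP_J)$ be the space of smooth measures on $\cP_J$. We use the models
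$$\St=\ker\Big(\M(\B)\to\bigoplus_{\alpha\in\Delta}\M(\cP_\alpha)\Big),\qquad
\widetilde\St=C^\infty(\B)\Big/\sum_{\alpha\in\Delta}C^\infty(\cP_\alpha)$$
for the Steinberg representation and its contragredient.

Let $T^+$ be the set of $t\in T$ with $|t^\alpha|\geq1$ for all $\alpha\in\Delta$, and let $K$ be the standard hyperspecial subgroup. Put $\delta(ktk')=|t^{2\rho}|$ for $k,k'\in K$ and $t\in T^+$. The volume of $KgK$ is comparable to $\delta(g)$.

\begin{prop}[See {\cite[\S8]{Ca}} and {\cite[\S3]{BS}}]\label{St}
The representation $\St$ is irreducible and isomorphic to $\widetilde\St$. Its matrix coefficients are $O(\delta(g)^{-1})$. Every vector of $\widetilde\St$ is represented by a function supported in the big cell $Uw_0B/B$.
\end{prop}

\subsection{Spherical varieties}

Let $\Xi$ be the lattice of weights of the rational $\mathbf B$-eigenfunctions $f_\xi$ on $\bX$. Let $\Sigma$ be the set of spherical roots, taken primitive in $\Xi$. A \emph{color} is a $\mathbf B$-stable prime divisor $D$ of $\bX_{\bar F}$, and $\langle\xi,\check v_D\rangle$ is the order of $f_\xi$ along $D$. We also regard colors as $\bH$-stable divisors in $\B$.

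The points of $\Omega_J$ are called \emph{generic}. An \emph{$\alpha$-line} is a fiber of $\B\to\cP_\alpha$. It is generic if it meets $\Omega$, and its $\bar F$-points outside the open orbit are then called \emph{special}. We use the following standard facts, see \cite{Lu}, \cite[\S30]{Ti} and \cite{Kn}.

\begin{enumerate}
\item[(S1)] A generic $\alpha$-line has at most two special points. Each lies on exactly one color, which meets the line transversally and is said to be \emph{moved} by $\alpha$. The sum of $\check v_D$ over the special points is $\check\alpha|_\Xi$. The root $\alpha$ has type $p$ if there is no special point, and type $b$ if there is one. If there are two, it has type $a$ or $2a$ according as they lie on different colors or on the same one. Type $a$ is equivalent to $\alpha\in\Sigma$, and type $2a$ to $2\alpha\in\Sigma$.
\item[(S2)] Two simple roots that move the same color are both of type $a$ or both of type $b$. The second case occurs exactly when they are orthogonal and their sum is proportional to a spherical root. We then call them a \emph{pair}. Distinct pairs are disjoint.
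\item[(S3)] If $D$ is moved by a root of type $a$ and $\sigma\in\Sigma$, then $\langle\sigma,\check v_D\rangle\leq1$. Equality holds exactly when $\sigma$ is a simple root that moves $D$.
\item[(S4)] The set $\Sigma$ is linearly independent. The space $\Xi_\Q$ and the rays spanned by the spherical roots depend only on $\bH^\circ$. The groups $\bH$ and $\bH^\circ$ have the same normalizer $\mathbf N$, and $\dim\mathbf N/\bH=\mathrm{rank}\,\Xi-|\Sigma|$. If $\bH=\mathbf N$, then $\bX$ has a wonderful embedding and $\Sigma$ is a basis of $\Xi$.
\end{enumerate}

We write $\Delta_a$, $\Delta_{2a}$ and $\Delta_b$ for the sets of roots of each type. By (S1) and (S2), $\bX$ is principal exactly when no root has type $p$ and every root of type $b$ belongs to a pair.

The action on $\St$ factors through the adjoint group. The image of $H$ there is open and of finite index in the $F$-points of the image of $\bH$. If $\chi$ is non-trivial on $H\cap Z$, everything in Theorem \ref{formula} vanishes. So \emph{until the end of Section \ref{s5} we assume that $\bG$ is adjoint, and we let $H$ be any open subgroup of finite index in $\bH(F)$.} It has finitely many orbits on each $\cP_J$.

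\begin{prop}\label{unpaired}
If $\bX$ is not principal and $\bH$ contains no simple factor of $\bG$, then some root of type $b$ belongs to no pair.
\end{prop}

\begin{proof}
This is clear if no root has type $p$. By the local structure theorem, a simple factor all of whose simple roots have type $p$ acts trivially on $\bX$. So in the remaining case there is a root $\alpha$ of type $p$ joined in the Dynkin diagram to a root $\beta$ of another type. Since $\check\alpha$ vanishes on $\Xi$, the space $\Xi_\Q$ contains neither $\beta$ nor $\beta+\beta'$ for a simple root $\beta'\neq\alpha$. Thus $\beta$ has type $b$ and belongs to no pair.
\end{proof}

\section{Distinction and the open orbits}\label{s3}

Let $\M_J$ be the space of compactly supported smooth measures on $\Omega_J$, and put $\St^\circ=\St\cap\M_\emptyset$. For $I_0\subset I\subset\Delta$, alternating sums of push-forwards define a complex
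$$C(I_0,I):\qquad \M_{I_0}\to\bigoplus_{\alpha\in I\setminus I_0}\M_{I_0\cup\{\alpha\}}\to\dots\to\M_I\to0 .$$
For $z\in\Omega_I$ we view $\B_z$ as the set of chambers of the Tits building of a Levi subgroup. The points of $\cP_J$ above $z$, for $J\subset I$, are its simplices, and $z$ is the empty simplex.

\begin{prop}\label{apartments}
Let $b_1,\dots,b_n\in\B_z$ be generic. There is a chamber $c\in\B_z$, opposite to each $b_i$, such that the apartments spanned by $c$ and the $b_i$ consist of generic chambers. In particular, any two generic chambers of $\B_z$ are joined by a gallery of generic chambers.
\end{prop}

\begin{proof}
Let $c$ vary among the chambers opposite to $b_i$. The chamber of the apartment in position $w$ relative to $b_i$ then runs over a Schubert cell. The closure of this cell contains $b_i$, so the cell meets $\Omega$. We are therefore imposing finitely many non-empty Zariski open conditions on $c$.
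\end{proof}

\begin{prop}\label{exact}
The complex $C(I_0,I)$ is exact except at its first term.
\end{prop}

\begin{proof}
First let $I_0=\emptyset$. Call a chain-valued function on $\Omega_J$ continuous if it is locally of the form $\sum n_i\varphi_i(y)$, where the $\varphi_i(y)$ are generic simplices that depend continuously on $y$ and lie above the same point of $\Omega_I$ as $y$. We construct continuous functions $h$ on $\Omega_J$, for $\emptyset\neq J\subset I$, with
$$\partial h(y)=y-h(\partial y).$$
We use descending induction on $|J|$. The right side is then a continuous family of cycles $\sum n_i\varphi_i(y)$. Since $\Omega_J$ is a disjoint union of arbitrarily small compact open sets, it is enough to define $h$ near a given $y_0$. A local section of $G\to\cP_I$ identifies the nearby buildings. Choose generic chambers $b_i$ containing $\varphi_i(y_0)$, and choose $c$ as in Proposition \ref{apartments}.

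Fix a chamber $c^-$ opposite to $c$. For a proper face $\sigma$ of $c^-$, the convex hull of $c$ and $\sigma$ is contractible. So we can choose, inductively, chains $h_c(\sigma)$ in these hulls with $\partial h_c(\sigma)=\sigma-h_c(\partial\sigma)$. Extend $h_c$ equivariantly under the unipotent radical $U_c$ of the stabilizer of $c$. This is well defined, because an element fixing $c$ and $\sigma$ fixes their hull. The orbits $U_c\sigma$ are open, and $h_c$ varies continuously on them. Near $y_0$ the chain $h(y)=\sum n_ih_c(\varphi_i(y))$ has the required boundary, and it consists of generic simplices by the choice of $c$.

Push-forward by $h$ shows that the complex of compactly supported distributions on the sets $\Omega_J$ is exact except at $J=\emptyset$. The $H$-orbits in $\Omega_J$ are open, so such a distribution lies in $\M_J$ exactly when it is fixed by an open subgroup of $H$. Averaging over compact open subgroups of $H$ proves the assertion for $I_0=\emptyset$.

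The general case follows by induction on $|I_0|$ from the exact sequences
$$0\to C(I_0\cup\{\alpha\},I)\to C(I_0,I)\to C(I_0,I\setminus\{\alpha\})\to0,$$
in which $\M_J$ is placed in degree $|J|$.
\end{proof}

Cohomology and $\Ext$ are taken in the category of smooth representations. The next statement is standard for reductive groups, see \cite[Chapter X]{BW}.

\begin{prop}\label{cohomology}
Let $\mathbf Q$ be a linear algebraic group over $F$, let $Q\subset\mathbf Q(F)$ be open of finite index, and let $\psi$ be a character of $Q$. Let $E$ be the complexified group of $F$-rational characters of $\mathbf Q^\circ$. Then $H^k(Q,\psi)=(\wedge^kE\otimes\psi)^Q$, compatibly with restriction to subgroups.
\end{prop}

\begin{proof}
Taking invariants under a finite group is exact, so we may assume that $\mathbf Q$ is connected. Let $Q^1\subset Q$ be the common kernel of the homomorphisms $\val\circ\xi$, where $\xi$ is an $F$-rational character. Then $Q/Q^1$ is a lattice. Its cohomology is $\wedge^\bullet E$ for the trivial character, and zero for any other character. By the Hochschild--Serre spectral sequence, it remains to see that $H^k(Q^1,\psi)=0$ for $k>0$.

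The unipotent radical is a union of compact subgroups, so we may assume that $\mathbf Q$ is reductive. The subgroup $Q^+$ generated by the unipotent elements acts properly on the reduced building, with a closed alcove as a strict fundamental domain. Hence it has no higher cohomology with trivial coefficients. Finally, $Q^1/Q^+$ is compact.
\end{proof}

Let $\psi$ be a character of $H$. Shapiro's lemma gives
\begin{equation}\label{terms}
\cH^k_J:=\Ext^k_H(\M_J,\psi)=\bigoplus_{y\in H\backslash\Omega_J}\big(\wedge^kE_y\otimes\psi\big)^{H_y}.
\end{equation}
By Proposition \ref{exact} there is a spectral sequence with first page
\begin{equation}\label{ss}
\bigoplus_{|J|=j}\cH^k_J\ \Longrightarrow\ \Ext_H^{k-j}(\St^\circ,\psi).
\end{equation}
Its first differential is the alternating sum of the restriction maps $\cH^k_{J\cup\{\alpha\}}\to\cH^k_J$.

\begin{prop}\label{cancel}
Let $\alpha\notin J$ be of type $b$, and assume that no root of $J$ moves the color of $\alpha$. Then $\cH^k_{J\cup\{\alpha\}}\to\cH^k_J$ is an isomorphism for all $k$.
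\end{prop}

\begin{proof}
Let $z\in\Omega_{J\cup\{\alpha\}}$, let $\mathbf Y$ be the fiber of $\cP_J$ above $z$, and put $\mathbf V=\mathbf Y\cap\Omega_J$. We have $\Pic\mathbf Y=\Z$, with degrees measured on $\alpha$-lines. The color of $\alpha$ is pulled back from $\cP_J$, so it cuts out a divisor of degree one in $\mathbf Y\setminus\mathbf V$. There is no other divisor in $\mathbf Y\setminus\mathbf V$, because a generic $\alpha$-line has only one special point. Thus $\Pic\mathbf V=0$, and the units on $\mathbf V$ are constant.

Let $y\in V$ and write $\mathbf V=\bH_z^\circ/\mathbf S$, so that $\mathbf S^\circ=\bH_y^\circ$. The exact sequence \cite{KKV}
\begin{equation}\label{KKV}
1\to\bar F[\mathbf V]^\times/\bar F^\times\to X^*(\bH_z^\circ)\to X^*(\mathbf S)\to\Pic\mathbf V
\end{equation}
shows that $X^*(\bH_z^\circ)=X^*(\mathbf S)$. In particular $X^*(\mathbf S)$ has no torsion. The group $\mathbf S^\circ$ is transitive on the generic part of $\B_y$. So $\mathbf S/\mathbf S^\circ$ is a quotient of a subgroup of a Borel subgroup, and it is solvable. Having no characters, it is trivial. Therefore restriction identifies $E_z$ with $E_y$.

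Above $z$, an element of $\cH_J^k$ is thus an $H_z$-equivariant map $V\to\wedge^kE_z\otimes\psi$. We must show that this map is constant. Pull it back to $\Omega\cap\B_z$. It is constant on the generic part of each $\beta$-line with $\beta\in J$. The generic part of an $\alpha$-line is an affine line, on which its stabilizer in $\bH$ acts transitively. Hence a unipotent subgroup of $H_z$ is transitive on its $F$-points. This subgroup acts trivially on $\wedge^kE_z\otimes\psi$, so the map is constant there too. Proposition \ref{apartments} completes the proof.
\end{proof}

\section{Being principal is a necessary condition}\label{s4}

If $\bH$ contains a simple factor of $\bG$, then $\Hom_H(\St,\psi)=0$ for every $\psi$. Indeed, $\St$ has no form invariant under all the unipotent elements of that factor. In this section we therefore assume that $\bH$ contains no simple factor. We regard $L^2(H\backslash G)$ as a space of half-densities.

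\begin{prop}\label{gap}
There is $\epsilon>0$ with the following property. For every compact open subgroup $K'\subset G$ there is a constant $C$ such that, for all $K'$-fixed $\varphi_1,\varphi_2\in L^2(H\backslash G)$,
$$|\langle g\varphi_1,\varphi_2\rangle|\leq C\,\delta(g)^{-\epsilon}\|\varphi_1\|\,\|\varphi_2\|.$$
\end{prop}

\begin{proof}
By \cite[Theorems 1 and 2]{CHH}, applied to a tensor power, it is enough to find $k$ such that the coefficients of compactly supported smooth vectors lie in $L^{2k}(G)$.

The torus $\bT$ acts faithfully on $\bX$, so there is a non-zero rational function $f$ on $\bX$ with $f(xt)=t^{2\rho}f(x)$. Choose $s>0$ such that $|f|^{\pm s}$ is locally integrable on $X$. For $t\in T^+$ and almost every $x$, we have $|f(x)|\leq\delta(t)^{-1/2}$ or $|f(xt)|\geq\delta(t)^{1/2}$. Apply the Cauchy--Schwarz inequality on each of these two regions. For compactly supported smooth $\varphi_1,\varphi_2$ we get $\langle t\varphi_1,\varphi_2\rangle=O(\delta(t)^{-s/4})$. Now use $G=KT^+K$.
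\end{proof}

\begin{prop}\label{injective}
A square integrable form $\lambda$ that vanishes on $\St^\circ$ is zero.
\end{prop}

\begin{proof}
Let $\theta=\sum_w(-1)^{\ell(w)}[wB]$ be the alternating sum of the Dirac measures at the $T$-fixed points of $\B$. Its push-forward to each $\cP_\alpha$ is zero. Hence $\varphi\mapsto\varphi*\theta$ maps $C_c^\infty(G)$ onto $\St$. Let $G'$ be the set of $x\in G$ such that all the points $xwB$ are generic. It is open, its complement has measure zero, and $C_c^\infty(G')*\theta\subset\St^\circ$. So it is enough to show that the distribution $\varphi\mapsto\lambda(\varphi*\theta)$ is a locally integrable function.

Fix $0\neq\tilde v\in\widetilde\St$ and put $\Theta(g)=\langle\theta,g\tilde v\rangle$. Write $g=tuk$ with $t\in T$, $u\in U$ and $k\in K$. By Proposition \ref{St}, each of the finitely many vectors $k\tilde v$ is represented by a function $f$ supported in the big cell. Then $\Theta(tuk)=\pm f(u^{-1}w_0B)$. Thus $\Theta$ is bounded and compactly supported on $T\backslash G$.

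By the Schur orthogonality relations there is $v\in\St$ with
$$\langle v',\tilde v'\rangle=\int_G\langle v',g\tilde v\rangle\langle gv,\tilde v'\rangle\,dg
\qquad(v'\in\St,\ \tilde v'\in\widetilde\St).$$
Take $v'=\varphi*\theta$, and let $\tilde v'$ be the average of $\lambda$ over a compact open subgroup that fixes $\varphi$ on the left. We obtain
$$\lambda(\varphi*\theta)=\int_G\int_G\varphi(x)\,\Theta(g)\,\lambda(xgv)\,dx\,dg,$$
provided that this integral converges absolutely. The function $g\mapsto\int_G|\varphi(x)||\lambda(xgv)|\,dx$ is a matrix coefficient of two smooth vectors of $L^2(H\backslash G)$. By Proposition \ref{gap} it is $O(\delta(g)^{-\epsilon})$, and $\delta^{-\epsilon}$ is integrable on the support of $\Theta$. So the integral converges absolutely for every $\varphi$, and Fubini's theorem gives the required locally integrable function.
\end{proof}

\begin{prop}\label{reductive}
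Assume that $\bH$ is connected reductive and that $\psi$ is unitary. If $\Hom_H(\St,\psi)\neq0$, then this space contains a non-zero square integrable form.
\end{prop}

\begin{proof}
For $\tilde v\in\widetilde\St$ put $\lambda_{\tilde v}(v)=\int_H\psi(h)\langle h^{-1}v,\tilde v\rangle\,dh$. We first show that this integral converges absolutely and defines a square integrable form. Let $\Phi(g)=\int_H|\langle hgv,\tilde v\rangle|\,dh$. Let $K'$ fix $v$ and $\tilde v$, and let $\varphi_0$ be the characteristic function of $HK'$. For a non-negative $K'$-fixed $\varphi\in L^2(H\backslash G)$,
$$\int_{H\backslash G}\Phi\varphi=\int_G|\langle gv,\tilde v\rangle|\,\varphi(g)\,dg
=\mathrm{const}\cdot\int_G|\langle gv,\tilde v\rangle|\,\langle g\varphi,\varphi_0\rangle\,dg .$$
This is $O(\|\varphi\|)$ by Propositions \ref{St} and \ref{gap}. Hence $\Phi\in L^2(H\backslash G)$, as required.

Now suppose that $\lambda\in\Hom_H(\St,\psi)$ and $\lambda(v)\neq0$. We show that $\lambda_{\tilde v}(v)\neq0$ for some $\tilde v$. By \cite[Theorem 2.2.1]{La}, the Bruhat--Tits building of $G$ contains a non-empty closed convex subset $\mathcal C$ on which $H$ acts cocompactly, namely the image of the extended building of $\bH$. Define integers $c(\sigma)$, indexed by the facets, by requiring that $\sum_{\tau\subset\bar\sigma}c(\tau)$ be $1$ if $\bar\sigma$ meets $\mathcal C$ and $0$ otherwise. The function $c$ is $H$-invariant and supported on finitely many $H$-orbits. By inclusion and exclusion, for every finite subcomplex $Y$ the sum $\sum_{\sigma\subset Y}c(\sigma)$ is the Euler characteristic of $Y\cap\mathcal C$.

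Fix $x\in\mathcal C$. Let $K_y=G_{y,n+}$ be the Moy--Prasad groups, where $n$ is an integer so large that $K_x$ fixes $v$. The group $K_y$ depends only on the facet $\sigma$ of $y$. We denote it by $K_\sigma$, and its averaging operator by $e_\sigma$. We have $K_\tau\subset K_\sigma$ for $\tau\subset\bar\sigma$. We also have $K_z\subset K_yK_x$ for $z\in[x,y]$, by the Iwahori factorization for a system of positive roots that are non-negative on $y-x$.

Let $S$ be one of the sets $K_\sigma K_x$. By these inclusions, $\{y:K_yK_x\subset S\}$ is a subcomplex that is star-shaped about $x$. It is finite, because $S$ is compact. Therefore
$$\sum_{K_\sigma K_x\subset S}c(\sigma)=1 .$$
By induction on $S$, the sum of $c(\sigma)$ over the facets with $K_\sigma K_x=S$ is $1$ for $S=K_x$ and $0$ otherwise. Since $e_\sigma v=e_\sigma e_xv$ depends only on $K_\sigma K_x$, we get
$$\lambda(v)=\sum_\sigma c(\sigma)\lambda(e_\sigma v),$$
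provided that the series converges absolutely. Its part over the $H$-orbit of $\sigma$ is a multiple of $\lambda_{\tilde v}(v)$, with $\tilde v=\lambda\circ e_\sigma$. So the series does converge absolutely, and one of these parts is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}(1)]
By Proposition \ref{unpaired} some root $\alpha$ of type $b$ belongs to no pair. Proposition \ref{cancel} applies to $\alpha$ and to every $J$ that does not contain it. So the second page of \eqref{ss} vanishes, and $\Hom_H(\St^\circ,\psi)=0$ for every $\psi$. Proposition \ref{injective} gives $m(H,\chi)=0$. If $\bH^\circ$ is reductive, apply this conclusion and Proposition \ref{reductive} to $H\cap\bH^\circ$.
\end{proof}

\section{The multiplicity in the principal case}\label{s5}

Assume that $\bX$ is principal, and let $s$ be the number of pairs. The space $\Xi_\Q$ is orthogonal to $\check\alpha-\check\alpha'$ for every pair $\{\alpha,\alpha'\}$, and it contains $|\Delta|-s$ independent spherical roots. So it is exactly the orthogonal of these differences, and there are no other spherical roots. In particular $\rho\in\Xi_\Q$. By (S4), $\mathbf N/\bH$ is finite and $\mathbf N$ is its own normalizer.

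Let $y\in\Omega_J$. Let $R_y$ be the space of $\Q$-divisors on $\B_y$ that are supported outside $\Omega$ and have degree zero on the $\alpha$-lines for all $\alpha\in J$. Every prime divisor of $\B_y$ outside $\Omega$ passes through a special point of one of these lines through a fixed generic point. The degree condition says that the coefficients at the special points of each line add up to zero. Hence
\begin{equation}\label{bound}
\dim R_y\leq|J\setminus\Delta_b|.
\end{equation}
Let $D$ be a color moved by a root $\alpha\in J$. It has a dense $\bH$-orbit, so $\bH_y$ permutes the components of $D\cap\B_y$ transitively. Looking at degrees on $\alpha$-lines, we see that $D\cap\B_y$ is irreducible if $\alpha$ has type $a$ or $b$, and has at most two components if $\alpha$ has type $2a$.

\begin{prop}\label{characters}
Let $s_J$ be the number of pairs not contained in $J$. Then
$$X^*(\bH_y^\circ)_\Q\cong R_y\oplus\Q^{s_J},$$
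compatibly with the actions of $H_y$ and of the Galois group. Both act trivially on $\Q^{s_J}$.
\end{prop}

\begin{proof}
The variety $\mathbf V=\Omega\cap\B_y$ is homogeneous under $\bH_y^\circ$. The stabilizer in $\bH$ of a point of $\mathbf V$ maps onto the common kernel of $\Xi$ in $\bT$, with unipotent kernel. So the sequence \eqref{KKV} for $\mathbf V$ reads
$$0\to R_y\to X^*(\bH_y^\circ)_\Q\to X^*(\bT)_\Q/\Xi_\Q\to(\Pic\mathbf V)_\Q\to0 .$$
The middle map does not depend on the chosen point, so it is invariant under $H_y$ and under the Galois group. Its target has dimension $s$.

The dual of $(\Pic\mathbf V)_\Q$ consists of the combinations of the $\check\alpha$, $\alpha\in J$, that vanish on the classes of all divisors outside $\mathbf V$. Such a combination vanishes on $\Xi$, so it is a combination of the $\check\alpha-\check\alpha'$ for the pairs in $J$. Conversely, these differences vanish on all the divisors outside $\mathbf V$, by the irreducibility noted above. So $\dim(\Pic\mathbf V)_\Q=s-s_J$. The groups act through a finite quotient, and the proposition follows.
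\end{proof}

\begin{prop}\label{generic count}
For every character $\psi$ of $H$,
$$\dim\Hom_H(\St^\circ,\psi)=\sum_J(-1)^{|J|}\sum_{y\in H\backslash\Omega_J}\ep(y,\psi).$$
This number does not change if $\psi$ is inverted, or multiplied by a complex power of $\delta_H$.
\end{prop}

\begin{proof}
The right side is the Euler characteristic of \eqref{ss}. So we must show that $\Ext^i_H(\St^\circ,\psi)=0$ for $i>0$.

Choose one root $\alpha'$ in each pair $\{\alpha,\alpha'\}$. In each row of the first page, the terms with $\alpha'\notin J$ form a subcomplex. It is acyclic, by Proposition \ref{cancel} applied to $\alpha$. Divide by these subcomplexes, one pair at a time. We are left with the sets $J$ that contain all the chosen roots. For these, \eqref{bound} and Proposition \ref{characters} give $\dim E_y\leq|J\setminus\Delta_b|+s\leq|J|$. So $\cH^k_J=0$ for $k>|J|$, as required.

The representation $E_y$ is self-dual, which gives the invariance under inversion. If $\delta_H$ is non-trivial on $H_y$, then $E_y$ has a trivial summand, and $\ep(y,\psi)=0$ for every $\psi$. This gives the last assertion.
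\end{proof}

\begin{prop}\label{wavefront}
There are a compact set $\mathcal K\subset G$ and finitely many $g_j\in G$, with $g_jB$ generic, such that $G=\bigcup_jHg_jT^+\mathcal K$. If $\pi$ is a smooth representation of $G$, $\lambda\in\Hom_H(\pi,\psi)$ and $v\in\pi$, then $t\mapsto\lambda(g_jtv)$ agrees on $T^+$ with a matrix coefficient of $\pi$.
\end{prop}

\begin{proof}
For the first assertion we may assume that $H=\mathbf N(F)$ and $\bH=\mathbf N$. The wonderful embedding $\bar\bX$ is defined over $F$, since it is unique. By the local structure theorem \cite[\S2.3]{SV}, it has an open subset $\mathbb A^\Sigma\times\mathbf U$ that meets every $\bG$-orbit. The open $\mathbf B$-orbit is where all the coordinates $z_\sigma$ are non-zero, and $t\in T$ multiplies $z_\sigma$ by $t^{-\sigma}$.

Finitely many $G$-translates of a compact part of this open set cover the compact space $\bar\bX(F)$. So every point of $X$ has the form $zk$, with $z$ in a bounded subset of $(F^\times)^\Sigma\subset F^\Sigma$ and $k$ in a compact set. The spherical roots have the form $\alpha$, $2\alpha$ or $\alpha+\alpha'$, and their supports are disjoint. Hence the bounded set is covered by finitely many sets $z_jT^+$.

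For the second assertion, there is a compact open subgroup $B_0\subset B$ that fixes $tv$ for all $t\in T^+$. The form $\lambda\circ g_j$ is fixed by a compact open subgroup $H_0$ of $g_j^{-1}Hg_j$. Since $g_jB$ is generic, $H_0B_0$ contains a compact open subgroup of $G$. Averaging $\lambda\circ g_j$ over it does not change the values $\lambda(g_jtv)$.
\end{proof}

\begin{prop}\label{L2}
For unitary $\chi$, every $\lambda\in\Hom_H(\St_\chi,\delta_H^{1/2})$ is square integrable.
\end{prop}

\begin{proof}
By Proposition \ref{wavefront}, it is enough to integrate $|\lambda(gv)|^2$ over $H\backslash Hg_jT^+K'$, where $v\in\St$ and $K'\subset K$ is an open subgroup fixing $v$. Up to a constant, the integral over $H\backslash Hg_jtK'$ is
$$|\lambda(g_jtv)|^2\big/\mathrm{vol}\big(g_j^{-1}Hg_j\cap tK't^{-1}\big).$$
The numerator is $O(\delta(t)^{-2})$, by Propositions \ref{wavefront} and \ref{St}. The denominator is at least a constant times $\delta(t)^{-1}$, because $[K':K'\cap tK't^{-1}]=O(\delta(t))$. Finally, $\delta^{-1}$ is integrable on $T^+$.
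\end{proof}

\begin{prop}\label{extend}
For unitary $\psi$, the restriction map $\Hom_H(\St,\psi)\to\Hom_H(\St^\circ,\psi)$ is bijective.
\end{prop}

\begin{proof}
The spaces $\M(\cP_J)$ form a resolution of $\St$, by Proposition \ref{exact} for $\bH=\bG$. So it is enough to prove that $\Ext_H^\bullet(\M(\cP_J)/\M_J,\psi)=0$ for all $J$.

For a locally closed $H$-stable set $Y\subset\cP_J$, let $\M_Y$ be the space of compactly supported smooth sections over $Y$ of the density bundle of $\cP_J$. The quotient $\M(\cP_J)/\M_J$ is filtered by the $\M_Y$, where $Y=Hy$ runs over the non-open orbits. Let $\nu_y$ be the absolute value of the determinant of $H_y$ on the normal space to $Y$. Then $\Ext_H^\bullet(\M_Y,\psi)=H^\bullet(H_y,\nu_y\psi)$. By Proposition \ref{cohomology} this vanishes if $\nu_y\neq1$.

Suppose that $\nu_y=1$ for some non-open orbit $Y$, and take $Y$ of minimal dimension. There is a non-zero invariant form on $\M_Y$. By minimality $\Ext^1_H(\M_{\bar Y\setminus Y},\C)=0$, so this form extends to $\M_{\bar Y}$. We obtain an invariant form $\lambda\neq0$ on $\M(\cP_J)$ that is supported on a closed set of measure zero.

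Identify the big cell of $\cP_J$ with a unipotent group. Let $\mu$ be the Haar probability measure of a compact open subgroup of it. The matrix coefficients of $\M(\cP_J)$ are bounded, so $\lambda(g\mu)$ is bounded on $G$ by Proposition \ref{wavefront}. The measures $g\mu$ include the probability measures of all the cosets of arbitrarily small compact open subgroups. Hence on the big cell, and on each of its translates, $\lambda$ is given by a bounded measurable function. Its support has measure zero, so $\lambda=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}(2)]
Let $e$ be the alternating sum in the theorem. By Propositions \ref{L2}, \ref{injective} and \ref{generic count},
$$\dim\Hom_H(\St_\chi,\delta_H^{1/2})=m(H,\chi)\leq e .$$
Write $\delta_H(h)=q^{n(h)}$, and let $h\in H$ act on $\C[z^{\pm1}]$ by $z^{-n(h)}$. Let $M$ be the module of $H$-coinvariants of $\St_\chi\otimes\C[z^{\pm1}]$. Its fiber at $z=q^t$ is dual to $\Hom_H(\St_\chi,\delta_H^t)$.

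The module $M$ is finitely generated. Indeed, $\St$ is a quotient of $C^\infty(\B)$, and each of the finitely many $H$-orbits on $\B$ contributes a cyclic module. By Propositions \ref{extend} and \ref{generic count}, the fibers of $M$ on the unit circle have dimension $e$. So $M$ has rank $e$, and its fiber at $q^{1/2}$ has dimension at least $e$.
\end{proof}

\section{The Steinberg representation twisted by a general unitary character}\label{s6}

From now on $\bG$ is again any split group. In this section $\bX$ is principal and $\chi$ is a unitary character of $G$.

Let $\mathring X$ be the set of $F$-points of the open $\mathbf B$-orbit in $\bX$. Normalize the functions $f_\xi$ to be $1$ at a point of $\mathring X$. They identify $\mathring X/U$ with $A$, compatibly with the natural map $T\to A$. Let $x\in\mathring X$ have image $a\in A$, and let $SL_2(F)$ act through the simple root $\alpha$. We call the image of $xSL_2(F)\cap\mathring X$ in $A$ the \emph{$\alpha$-class} of $a$.

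The Galois group preserves $\check v_D$ and the set of roots that move a color $D$.

\begin{prop}\label{rank one}
The $\alpha$-class of $a$ is as follows.
\begin{enumerate}
\item In type $b$ it is $a\,\check\alpha(F^\times)$.
\item In type $a$, with colors $D,D'$ defined over $F$, it is $a\,\check v_D(F^\times)\,\check v_{D'}(F^\times)$.
\item In type $a$, with colors conjugate over a quadratic extension $F_D$, it is $a\,\check v_D(N_{F_D/F}F_D^\times)$.
\item In type $2a$ it is the set of $a\,\check v_D(n)$, where $n$ runs over the non-zero values of the form $u^2-d_\alpha(a)w^2$. Here $d_\alpha(a)=c_\alpha a^{-2\alpha}$ for a constant $c_\alpha\in F^\times$. It is a square exactly when the special points of the corresponding $\alpha$-line are rational.
\end{enumerate}
\end{prop}

\begin{proof}
The function $g\mapsto f_\xi(xg)/f_\xi(x)$ on $SL_2$ depends only on the first column of $g$. Comparing divisors, it equals $\prod l^{\langle\xi,\check v_D\rangle}$. The product is over the special points, $D$ is the color of the point, and $l$ is the linear form that vanishes at it and satisfies $l(1,0)=1$. This gives the four descriptions, with $4d_\alpha$ the discriminant of the product of the two forms. As a function of $x$, this discriminant is $U$-invariant and has $T$-weight $-2\alpha$.
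\end{proof}

Let $X'\subset X$ be a union of $G$-orbits, and let $A'\subset A$ be the image of $X'\cap\mathring X$. Let $\cF$ be the space of functions $f$ on $A'$ with $f(at)=\chi(t)f(a)$ for $t\in T$. Let $\cF_J\subset\cF$ consist of the functions that are constant on the $\alpha$-classes for all $\alpha\in J$. By Proposition \ref{apartments}, $\cF_J$ is the space of $(P_J,\chi)$-eigenfunctions on $X'\cap\mathring XP_J$. In other words, it is the sum over the orbits in $X'$ of the spaces $\cH_J^0$ of \eqref{terms}, for $\psi=\chi^{-1}$. By Proposition \ref{rank one}, $\cF_J=\cF_{J\setminus\Delta_b}$.

\begin{prop}\label{graph}
Every connected component of $\Gamma$ is either a tree, or a triangle with a path (possibly empty) attached by one end. A color that is not defined over $F$ lies in a component consisting of a single edge.
\end{prop}

\begin{proof}
If $\alpha$ is the edge between $D$ and $D'$, then $\check\alpha|_\Xi=\check v_D+\check v_{D'}$. These restrictions are linearly independent, since $\Delta_a\subset\Xi$. So $\Gamma$ has no even cycle, in particular no double edge, and each component has at most one cycle. A Galois automorphism that moves $D$ exchanges the ends of every edge at $D$. This gives the second assertion.

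Let $\alpha,\beta,\gamma$ be the consecutive edges of a path with four distinct vertices, and let $D$ be its last vertex. By (S3),
$$0\geq\langle\alpha,\check v_D\rangle=\langle\alpha,\check\gamma\rangle-\langle\alpha,\check\beta\rangle+1.$$
Therefore
\begin{equation}\label{joined}
\text{$\alpha$ and $\gamma$ are joined in the Dynkin diagram.}
\end{equation}
An odd cycle of length at least five would thus give a cycle in the Dynkin diagram. So every cycle is a triangle $\alpha_1,\alpha_2,\alpha_3$. Let $D_i$ be the vertex opposite to $\alpha_i$. On $\Xi$ we have
\begin{equation}\label{triangle}
2\check v_{D_3}=\check\alpha_1+\check\alpha_2-\check\alpha_3 ,
\end{equation}
and similarly for $D_1$ and $D_2$.

If $\gamma$ is a further edge at $D_i$, then $\langle\gamma,\check v_{D_i}\rangle=1$ forces a multiple bond between $\gamma$ and $\alpha_i$. Two further edges would give two multiple bonds in one component of the Dynkin diagram (use \eqref{joined} if they start at different vertices). So at most one edge $\gamma_1$ leaves the triangle, say at $D_3$.

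Suppose that a path $\gamma_1,\dots,\gamma_j$ leading away from the triangle can be continued in two ways. By \eqref{joined}, the Dynkin diagram contains the chain $\alpha_3,\gamma_1,\gamma_3,\dots$ and the chains $\alpha_i,\gamma_2,\gamma_4,\dots$ for $i=1,2$. If $j$ is even, we get a component with both a multiple bond and a branch point. If $j=1$, we get a cycle. If $j>1$ is odd, we get an affine diagram of type $D$. All three are impossible.
\end{proof}

Consider the subgraph of $\Gamma$ formed by the edges in $J\cap\Delta_a$ and their ends. Let $r_J$ be the number of its components that are trees with vertices defined over $F$. Each tree component contributes a line to $R_y$, spanned by the alternating sum of its vertices. This line is Galois invariant exactly when the vertices are defined over $F$. Components with a triangle contribute nothing. So Proposition \ref{characters} gives, for $y\in\Omega_J$,
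\begin{equation}\label{Ey}
E_y\cong\C^{s_J+r_J}\oplus\bigoplus_\alpha L_\alpha ,
\end{equation}
where $H_y$ acts trivially on the first summand. The sum is over those $\alpha\in J\cap\Delta_{2a}$ whose color meets $\B_y$ in two components defined over $F$, and $L_\alpha$ is spanned by the difference of these components.

\begin{prop}\label{count}
Assume that $\Delta_{2a}=\emptyset$. Then $\sum_{x\in X/G}m(G_x,\chi)$ is the number of characters $\eta$ of $A$ that pull back to $\chi|_T$ and satisfy the two conditions of Theorem \ref{lifts}.
\end{prop}

\begin{proof}
Take $X'=X$. By \eqref{Ey}, only the sets $J$ with $s_J=r_J=0$ contribute to the formula of Theorem \ref{formula}. These contain $\Delta_b$, which has an even number of elements. Hence the total multiplicity is
$$\sum_{J\subset\Delta_a,\ r_J=0}(-1)^{|J|}\dim\cF_J .$$
The characters $\eta$ that pull back to $\chi|_T$ form a basis of $\cF$. By Proposition \ref{rank one}, each $\cF_J$ is spanned by a part of this basis. So the contribution of $\eta$ is a product of factors indexed by the components of $\Gamma$.

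Along an edge we have $\eta_D\eta_{D'}=\chi\circ\check\alpha=1$, so the condition $\eta_D=1$ depends only on the component of $D$. A tree defined over $F$ gives the factor $1$. An edge with conjugate ends gives $0$ if $\eta_D$ is trivial on norms, and $1$ otherwise. A triangle with a path of length $k$ gives $1$ if $\eta_D\neq1$. If $\eta_D=1$, the subsets that count are the empty set and the triangle with an initial part of the path. The factor is then
$$1+\sum_{j=0}^k(-1)^{3+j}.$$
It is $0$ if the number $k+3$ of vertices is odd, and $1$ otherwise.
\end{proof}

\section{The Steinberg representation twisted by $\chi_0$}\label{s7}

\begin{theorem}\label{nonvanishing}
If $\bX$ is principal and $\bH$ is split, then $m(H,\chi_0)\neq0$.
\end{theorem}

By Theorem \ref{formula} it is enough to find a non-zero element of $\Hom_H(\St_{\chi_0},\delta_H^{1/2})$. For this we may pass to the adjoint group, and then replace $\bH$ by its normalizer, in which it has finite index. So we assume that $\bG$ is adjoint, $\bH=\mathbf N$ and $H=\bH(F)$. By (S4), $\Xi$ then has the basis
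\begin{equation}\label{basis}
\Sigma=\Delta_a\cup2\Delta_{2a}\cup\{\alpha+\alpha':\{\alpha,\alpha'\}\text{ is a pair}\}.
\end{equation}
We use the notation of Section \ref{s6} with $X'=H\backslash G$ and $\chi=\chi_0$. For $\alpha\in\Delta_{2a}$ we write $\check v_\alpha=\frac12\check\alpha|_\Xi$ for the cocharacter of its color. The next proposition is the only place where we use that $\bH$ is split.

\begin{prop}\label{split point}
All the colors are defined over $F$. There is $a_0\in A'$ such that $d_\alpha(a_0)$ is a square for every $\alpha\in\Delta_{2a}$.
\end{prop}

\begin{proof}
We first show that for every $I\subset\Delta$ there is $y\in\Omega_I$ with $\bH_y$ split. Let $\mathbf S$ be a maximal torus of the stabilizer of a generic $\bar F$-point of $\cP_I$. After conjugating by $\bH(\bar F)$, we may assume that $\mathbf S$ lies in a split maximal torus of $\bH$. Then $\mathbf S$ is defined and split over $F$. Every component of its fixed locus in $\cP_I$ is a flag variety of the split Levi subgroup $Z_\bG(\mathbf S)$, so its $F$-points are dense. One of these components meets the open orbit, and this gives $y$.

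Let $I$ be a single root of type $a$, or a set of pairwise orthogonal roots of type $2a$. Then $\B_y$ is a product of projective lines, each with two special points. The group $\bH_y^\circ$ acts on each factor through the torus that fixes these points. This torus is a quotient of $\mathbf S$, so it is split and the points are rational. This proves the first assertion. It also gives, for every orthogonal set $I\subset\Delta_{2a}$, a point $a\in A'$ with $d_\alpha(a)$ a square for all $\alpha\in I$.

Next, every set $S$ of simple roots has an orthogonal subset $I$ such that the matrix $(\langle\beta,\check\alpha\rangle)_{\beta\in S\setminus I,\,\alpha\in I}$ has rank $|S\setminus I|$ modulo $2$. If $S$ is orthogonal, take $I=S$. Otherwise its Dynkin diagram has an end vertex $\alpha$ that is long in its component. Its neighbor $\beta$ then satisfies $\langle\beta,\check\alpha\rangle=-1$. Add $\alpha$ to the subset given by induction for $S\setminus\{\alpha,\beta\}$.

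Choose such an $I$ for $S=\Delta_{2a}$, and choose $a$ as above. By Proposition \ref{rank one}, for $\alpha\in I$ and any $n\in F^\times$ we can multiply $a$ by $\check v_\alpha(n)$ without leaving $A'$. This multiplies $d_\beta(a)$ by $n^{-\langle\beta,\check\alpha\rangle}$. The $d_\beta(a)$ with $\beta\in I$ remain squares, and by the choice of $I$ we can turn all the others into squares.
\end{proof}

\begin{prop}\label{no triangle}
If $J$ contains a triangle of $\Gamma$, then $\cF_J=0$.
\end{prop}

\begin{proof}
Use the notation of \eqref{triangle}, and let $\alpha\in\Delta_{2a}$. The integers $\langle\alpha_i,\check\alpha\rangle=2\langle\alpha_i,\check v_\alpha\rangle$ are even, so $\alpha$ is joined to at most one $\alpha_i$ in the Dynkin diagram. If it were joined to $\alpha_i$, we would have $\langle2\alpha,\check v_{D_i}\rangle>0$, contrary to (S3). Hence $\langle2\alpha,\check v_{D_3}\rangle=0$.

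Since $\Delta$ is a basis of $X^*(\bT)$, it follows from \eqref{basis} that $\check v_{D_3}$ lifts to a cocharacter $\mu$ of $\bT$. As $\rho\in\Xi_\Q$, \eqref{triangle} gives $\langle2\rho,\mu\rangle=1$, so $\chi_0(\mu(\varpi))=-1$. But the functions in $\cF_J$ are invariant under $\check v_{D_3}(\varpi)$, by Proposition \ref{rank one}. So they vanish.
\end{proof}

\begin{prop}\label{quotient}
We have $m(H,\chi_0)=\dim\big(\cF/\sum_{\alpha\in\Delta_{2a}}\cF_{\{\alpha\}}\big)$.
\end{prop}

\begin{proof}
Let $y\in\Omega_J$ and $b\in\Omega\cap\B_y$. The group $\bH_b$ maps onto the common kernel of $\Xi$ in $\bT$, with unipotent kernel. So, by \eqref{basis}, for each $\alpha\in\Delta_{2a}$ there is $t_\alpha\in H_b$ on which $\alpha$ takes the value $-1$ and the other simple roots take the value $1$. We have $\chi_0(t_\alpha)=1$.

An automorphism of $\mathbb P^1$ that fixes a point and preserves a set of two other points is the identity or exchanges the two points, according as its derivative at the fixed point is $1$ or $-1$. Apply this to the lines through $b$. We find that $t_\alpha$ acts by $-1$ on $L_\alpha$, and trivially on the other summands of \eqref{Ey}. Therefore
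\begin{equation}\label{dims}
\dim\cH^k_J=\binom{s_J+r_J}{k}\dim\cF_J .
\end{equation}
If $r_J=0$ and $J$ meets $\Delta_a$, then $J$ contains a triangle. So Theorem \ref{formula} and Proposition \ref{no triangle} give
$$m(H,\chi_0)=\sum_{J\subset\Delta_{2a}}(-1)^{|J|}\dim\cF_J .$$

Now consider the complex $C(\Delta_b,\Delta_b\cup\Delta_{2a})$. By \eqref{dims}, its terms have no higher $\Ext$ into $\chi_0$. By Proposition \ref{exact}, it is exact except at its first term. Applying $\Hom_H(-,\chi_0)$, we conclude that the complex formed by the $\cF_J$, $J\subset\Delta_{2a}$, is exact except at $J=\emptyset$. Its Euler characteristic is thus the dimension in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonvanishing}]
For $\alpha\in\Delta_{2a}$ choose $n_\alpha=\pm\varpi$, with opposite signs at roots that are joined in the Dynkin diagram. Let $a_0$ be as in Proposition \ref{split point}, and for $S\subset\Delta_{2a}$ put
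$$a_S=a_0\prod_{\beta\in S}\check v_\beta(n_\beta).$$
Let $\alpha\in\Delta_{2a}\setminus S$. Modulo squares, $d_\alpha(a_S)$ is $1$ or $-n_\alpha$. In both cases $u^2-d_\alpha(a_S)w^2$ represents $n_\alpha$. So $a_{S\cup\{\alpha\}}$ lies in the $\alpha$-class of $a_S$. It follows that all the $a_S$ lie in $A'$, and that the linear form
$$f\mapsto\sum_{S\subset\Delta_{2a}}(-1)^{|S|}f(a_S)$$
vanishes on $\cF_{\{\alpha\}}$ for every $\alpha\in\Delta_{2a}$.

By \eqref{basis} we have $4\rho\in\Xi$. The function $f_0(a)=(\sqrt{-1})^{\val(a^{4\rho})}$ belongs to $\cF$. Since $\langle4\rho,\check v_\beta\rangle=2$, it satisfies $f_0(a_S)=(-1)^{|S|}f_0(a_0)$. So our linear form does not vanish on $f_0$, and the quotient in Proposition \ref{quotient} is non-zero.
\end{proof}

\section{Interpretation in terms of the dual group}\label{s8}

\subsection{Properties of the dual group}

We recall the construction of \cite{KS}. Rescale each spherical root so that it is primitive in the root lattice. The rescaled roots $\sigma$ are the simple coroots of $G_X^\vee$. Each $\sigma$ is either a positive root $\gamma$, or a sum $\gamma_1+\gamma_2$ of two strongly orthogonal positive roots such that $\check\gamma_1-\check\gamma_2$ is a difference of two simple coroots. We call $\gamma$, or $\gamma_1$ and $\gamma_2$, the roots associated with $\sigma$.

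The map $\iota$ has finite kernel. It sends the simple root vector attached to $\sigma$ to a sum of non-zero root vectors, one for the coroot of each associated root. If the rescaled roots lie in $\Xi$, then the maximal torus of $G_X^\vee$ is the dual torus $A^\vee$, and $\iota|_{A^\vee}$ is dual to $\bT\to\mathbf A$.

The parameter $\phi_{\St}:W_F\times SL_2(\C)\to G^\vee$ is trivial on $W_F$, and sends a non-trivial unipotent element to a regular one. The parameter of $\St_\chi$ is its product with the homomorphism $W_F\to Z(G^\vee)$ that corresponds to $\chi$.

\begin{prop}\label{dual}
Let $e$ be a nilpotent element of the Lie algebra of $G_X^\vee$. Then $\iota(e)$ is regular if and only if $\bX$ is principal and $e$ is regular. In particular, $\phi_{\St}$ factors through $G_X^\vee$ if and only if $\bX$ is principal.
\end{prop}

\begin{proof}
We may assume that $e$ is a sum of positive root vectors. Then so is $\iota(e)$. Such a sum is regular exactly when all its simple components are non-zero, and only the simple components of $e$ contribute to those of $\iota(e)$.

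If $\iota(e)$ is regular, then every simple root is associated with a spherical root. The coroots $\check\gamma_1$ and $\check\gamma_2$ have the same height, so if one of them is simple then both are. Hence $\bX$ is principal. If $\bX$ is principal, the sets of associated roots form a partition of $\Delta$. So in that case $\iota(e)$ is regular exactly when $e$ is. The last assertion follows from the Jacobson--Morozov theorem.
\end{proof}

\begin{prop}\label{dual lifts}
Assume that $\bX$ is principal and that $\Delta_{2a}=\emptyset$. The conjugacy classes of lifts of the parameter of $\St_\chi$ correspond bijectively to the characters $\eta$ of $A$ that pull back to $\chi|_T$.
\end{prop}

\begin{proof}
The rescaled spherical roots lie in $\Xi$, so $A^\vee$ is a maximal torus of $G_X^\vee$. By Proposition \ref{dual}, a lift restricts to the principal $SL_2$ of $G_X^\vee$, which is unique up to conjugacy. It maps $W_F$ into $\iota^{-1}(Z(G^\vee))$. This subgroup is central, because $G_X^\vee$ is connected and $\iota$ has finite kernel. So the classes of lifts correspond to the homomorphisms $W_F\to A^\vee$ that lift the parameter of $\chi|_T$. Now apply local class field theory.
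\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{lifts}}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions 2 and 3 are equivalent by Proposition \ref{dual}. Condition 3 implies condition 1 by Theorem \ref{nonvanishing}, and the converse is Theorem \ref{formula}(1). If $\bH^\circ$ is reductive, then $\delta_H=1$, and Theorem \ref{formula} gives $\dim\Hom_H(\St_{\chi_0},\C)=m(H,\chi_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifts}]
If $\bX$ is not principal, both numbers are zero, by Theorem \ref{formula}(1) and Proposition \ref{dual}. If $\bX$ is principal, combine Propositions \ref{count} and \ref{dual lifts}.
\end{proof}

\end{document}
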